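\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the hydrodynamic limit near a hyperbolic
equilibrium point in two-component systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-dimensional particle systems with finitely many spin
values, two conservation laws and product stationary measures. Valk\'o
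showed that, at times of order $n^{1+\beta}$, a perturbation of size
$n^{-\beta}$ of a strictly hyperbolic equilibrium point follows two
decoupled Burgers equations. His result is for smooth solutions and
$\beta<\frac15$, under a uniform spectral gap bound.

We give a short, self-contained proof. The one-block estimate is replaced
by linear algebra on a block of fixed length and a summation by parts due
to Jara and Menezes. The equivalence of ensembles, the Feynman--Kac
formula and eigenvalue perturbation are not used, and the reference
measure needs no correction. The argument covers all $\beta<\frac13$ and
requires no uniform bound on the spectral gap.
\end{abstract}

\section{Introduction}

The study of small perturbations of equilibrium in asymmetric particle
systems goes back to Esposito, Marra and Yau \cite{EMY}, who obtained a
viscous Burgers equation from simple exclusion in dimension at least
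three. In one dimension one perturbs a constant profile by $n^{-\beta}$
and waits for a time of order $n^{1+\beta}$. Sepp\"al\"ainen \cite{S}
derived the inviscid Burgers equation in this regime for the stick
process, for $\beta<\frac12$ and beyond the shocks. T\'oth and Valk\'o
\cite{TV1} treated a wide class of scalar models by Yau's relative entropy
method \cite{Y}, for $\beta<\frac15$ and smooth solutions.

Valk\'o \cite{V} carried the latter result over to the two-component
systems of \cite{TV2}. Near a strictly hyperbolic point the two waves
travel at different speeds, and each solves its own equation. The proof
has two substantial parts. The first is a quantitative one-block estimate,
adapted from \cite{TV1}. It combines a uniform spectral gap bound, the
Feynman--Kac formula, Rayleigh--Schr\"odinger perturbation theory and the
equivalence of ensembles. The second is Yau's computation for an auxiliary
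reference measure that contains the second order terms of geometric
optics, followed by a comparison of the two reference measures.

Later, Jara and Menezes \cite{JM}, building on \cite{GJ,GJS}, found an
entropy estimate for exclusion processes that needs no spectral gap. It
was applied to perturbations of equilibrium in \cite{JLT}, and by Xu and
Zhao \cite{XZ}, who reached $\beta<\frac13$ for a generalized exclusion
process. In these models there is one conserved quantity and it determines
the spin. The two-component result of \cite{XZ}, for an oscillator chain,
again relies on the equivalence of ensembles. So does the recent
multi-scale method of \cite{LS}, which also uses a logarithmic Sobolev
inequality.

Here we prove the theorem of \cite{V} from two observations.

First, after its linear part is removed, the microscopic flux splits into
two terms on a block of \emph{fixed} length. One has zero microcanonical
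mean. The other is a sum of products of centered factors. The splitting
is just the identity
$(\mathcal A\cap\mathcal B)^\perp=\mathcal A^\perp+\mathcal B^\perp$ for
two subspaces of a Euclidean space. The first term is controlled by the
Dirichlet form, and the second by the summation by parts of \cite{JM}. No
microcanonical expectation on a large block is ever computed.

Second, the entropy relative to equilibrium decreases, so it is enough to
follow one linear functional of the mean profile. The interaction of the
two waves is then removed by a small change of the test function in that
functional.

The treatment of the products in subsection \ref{ss:flux} is the
one-dimensional case of the main lemma of \cite{JM}, which we reprove in
the form needed. Separating conserved from non-conserved observables by
orthogonality is the idea behind the Boltzmann--Gibbs principle of
\cite{BR}. The change of test function is an instance of the perturbed
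test function method (see \cite{E}), and is dual to the corrector of
\cite{DM,V}. Our contribution is the splitting lemma, which makes the
method of \cite{JM} available for the whole class of models, and the way
these tools are combined. Apart from four textbook inequalities, listed at
the start of Section \ref{s:proof}, the argument is given in full.

The range $\beta<\frac13$, which \cite{V} indicates under a uniform
logarithmic Sobolev bound, comes at no extra cost. The equilibrium point
is taken in the interior of the physical domain. The wording of \cite{V}
also admits boundary points, but there the statement is false; see Remark
2 in subsection \ref{ss:main}.

\section{Microscopic models}

The models are those of \cite{TV2,V}, written in vector notation.

\subsection{Spins, conserved quantities, dynamics}

Let $\Omega$ be a finite set, $\T^n=\Z/n\Z$ and $\T=\R/\Z$. Configurations
are elements $\om=(\om_j)$ of $\Omega^{\T^n}$. Fix
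$\xi=(\zeta,\eta):\Omega\to\Z^2$ with $1,\zeta,\eta$ linearly independent,
and put $\xi_j=\xi(\om_j)$. A pair of neighboring spins $(a,b)$ changes to
$(a',b')$ at rate $r(a,b;a',b')$. The generator is $L=\sum_jL_j$, where
\[
L_jf(\om)=\sum_{a',b'}r(\om_j,\om_{j+1};a',b')
\big(f(\Theta_j^{a',b'}\om)-f(\om)\big)
\]
and $\Theta_j^{a',b'}$ writes $a',b'$ at the sites $j,j+1$. The first
three conditions of \cite{V} are the following.
\begin{itemize}
\item[(A)] $r(a,b;a',b')>0$ implies $\xi(a)+\xi(b)=\xi(a')+\xi(b')$.
\item[(B)] The process is irreducible on each level set of $\sum_j\xi_j$.
\item[(C)] For some strictly positive probability measure $\pi$ on
$\Omega$, the function
\[
Q(a,b)=\sum_{a',b'}\Big(\frac{\pi(a')\pi(b')}{\pi(a)\pi(b)}\,
r(a',b';a,b)-r(a,b;a',b')\Big)
\]
satisfies $Q(a,b)+Q(b,c)+Q(c,a)=0$ for all $a,b,c\in\Omega$.
\end{itemize}

\subsection{Stationary measures and fluxes}

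Let $G(\theta)=\log\sum_a\pi(a)e^{\theta\cdot\xi(a)}$ for $\theta\in\R^2$.
The physical domain $\DD$ is the convex hull of $\xi(\Omega)$, and
$\nabla G$ is a diffeomorphism of $\R^2$ onto its interior. With
$\theta(\rho)$ the inverse map, the measure
\[
\pi_\rho(a)=\pi(a)\exp\big(\theta(\rho)\cdot\xi(a)-G(\theta(\rho))\big)
\]
gives $\xi$ the mean $\rho$. We write $\pi^m_\rho$ for its $m$-fold
product, and $\E_\rho$, $\Cov_\rho$ for expectation and covariance under
these products.

Condition (C) gives $Q(a,a)=0$, then antisymmetry, and then
$Q(a,b)=q(a)-q(b)$ with $q=Q(\cdot,c)$ for any fixed $c$. By (A), $Q$ is
unchanged when $\pi$ is replaced by $\pi_\rho$. Hence
\begin{equation}\label{adj}
\E_\rho[L_jf]=\E_\rho\big[f\,(q(\om_j)-q(\om_{j+1}))\big].
\end{equation}
Summing over $j$ shows that $\pi^n_\rho$ is stationary.

The microscopic and macroscopic fluxes are the $\R^2$-valued functions
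\[
J_j=J(\om_j,\om_{j+1})=L_j\xi_{j+1},\qquad \Phi(\rho)=\E_\rho J_j .
\]
By (A) we have $L\xi_j=J_{j-1}-J_j$. The next lemma is the Onsager
relation of \cite{TV2}.

\begin{lemma}\label{l:ons}
The matrix $\Phi'(\rho)\,\Cov_\rho(\xi,\xi)$ is symmetric.
\end{lemma}

\begin{proof}
By \eqref{adj}, $\Phi=-\Cov_\rho(\xi,q)=-\nabla_\theta\E_\rho q$. The
matrix in question is the derivative of $\Phi$ with respect to $\theta$,
so it is a Hessian.
\end{proof}

\subsection{The condition on finite blocks}

Conditioning $\pi^m_\rho$ on the value of $\xi_1+\dots+\xi_m$ gives the
microcanonical measures on $\Omega^m$. They do not depend on $\rho$. Put
\[
\Gamma_j(f)=\frac12\sum_{a',b'}r(\om_j,\om_{j+1};a',b')
\big(f(\Theta_j^{a',b'}\om)-f(\om)\big)^2 .
\]
We assume:
\begin{itemize}
\item[(D$_0$)] For each $m\ge2$ there is $W_m<\infty$ such that
$\Var f\le W_m\sum_{j=1}^{m-1}\E\,\Gamma_j(f)$ for every $f$, under every
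microcanonical measure on $\Omega^m$.
\end{itemize}
Condition (D) of \cite{V} is (D$_0$) with $W_m=Wm^2$. On its own, (D$_0$)
says only that the jumps inside a block, with their directions ignored,
connect any two configurations with the same totals. We use it for two
fixed values of $m$, and we do not use (B).

\section{Perturbation of an equilibrium point}

\subsection{The limiting equations}

On the Eulerian scale the densities solve
$\partial_t\rho+\partial_x\Phi(\rho)=0$, see \cite{TV2}. Fix $\rho_0$ in
the interior of $\DD$ such that $\Phi'(\rho_0)$ has distinct eigenvalues
$\lambda_1,\lambda_2$. Let $\mathbf r,\mathbf s$ be corresponding right
eigenvectors and $\mathbf l,\mathbf m$ the dual basis. Regard
$\Phi''=\Phi''(\rho_0)$ as a symmetric bilinear map with values in $\R^2$,
and set
\begin{align*}
a_1&=\mathbf l\cdot\Phi''(\mathbf r,\mathbf r),&
a_2&=\mathbf l\cdot\Phi''(\mathbf r,\mathbf s),&
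a_3&=\mathbf l\cdot\Phi''(\mathbf s,\mathbf s),\\
b_1&=\mathbf m\cdot\Phi''(\mathbf s,\mathbf s),&
b_2&=\mathbf m\cdot\Phi''(\mathbf r,\mathbf s),&
b_3&=\mathbf m\cdot\Phi''(\mathbf r,\mathbf r).
\end{align*}
Write a smooth initial perturbation $(u^*,v^*):\T\to\R^2$ as
$\sigma_0\mathbf r+\delta_0\mathbf s$, and let $c_\sigma=\int_\T\sigma_0$,
$c_\delta=\int_\T\delta_0$. Weakly nonlinear geometric optics \cite{DM}
leads to the decoupled equations
\begin{equation}\label{burg}
\sigma_t+(a_1\sigma+a_2c_\delta)\sigma_x=0,\qquad
\delta_t+(b_1\delta+b_2c_\sigma)\delta_x=0,
\end{equation}
with initial data $\sigma_0,\delta_0$. We suppose that the solutions are
smooth on $[0,T]\times\T$. Then the integrals over $\T$ of $\sigma$,
$\delta$, $\sigma^2$ and $\delta^2$ are constant in time. For $\eps>0$ put
\begin{equation}\label{w}
w(t,x)=\sigma(t,x-\lambda_1t/\eps)\,\mathbf r
+\delta(t,x-\lambda_2t/\eps)\,\mathbf s .
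\end{equation}
This function does not depend on the normalization of $\mathbf r$ and
$\mathbf s$.

\subsection{The main result}\label{ss:main}

From now on $\eps=n^{-\beta}$. Let $\mu_t$ be the law of the system at
microscopic time $n^{1+\beta}t$, and let
\[
\nu_t=\prod_{j\in\T^n}\pi_{\rho_0+\eps w(t,j/n)} .
\]
Both measures depend on $n$. Relative entropy is denoted by
$H(\cdot|\cdot)$.

\begin{theorem*}
Assume {\rm(A)}, {\rm(C)} and {\rm(D$_0$)}, and let $0<\beta<\frac13$. If
$H(\mu_0|\nu_0)=o(n^{1-2\beta})$, then
$H(\mu_t|\nu_t)=o(n^{1-2\beta})$ uniformly in $t\in[0,T]$. More precisely,
for large $n$,
\[
\sup_{t\le T}H(\mu_t|\nu_t)\le
C\big(H(\mu_0|\nu_0)+n^{1-3\beta}+n^{2/3-\beta}\big).
\]
\end{theorem*}

\begin{corollary*}
Under the same assumptions, for every continuous $g:\T\to\R$ and
$t\in[0,T]$,
\[
n^{\beta-1}\sum_jg(j/n)\big(\xi_j(n^{1+\beta}t)-\rho_0\big)
-\int_\T g(x)\,w(t,x)\,dx\to0\quad\text{in probability.}
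\]
\end{corollary*}

\noindent\textbf{Remarks.}

\noindent 1. The theorem of \cite{V} is the case $\beta<\frac15$,
$W_m=Wm^2$.

\smallskip
\noindent 2. The statement cannot be extended to $\rho_0\in\partial\DD$,
where $\theta(\rho)$ blows up. (This remark is not used below.) Let
$\Omega=\{0,1,2\}$, $\zeta=\one_{\{1\}}$, $\eta=\one_{\{2\}}$, and let
$(a,b)\to(b,a)$ at rate $2+\eta(a)-\eta(b)$. Then (A)--(C) hold with $\pi$
uniform, and (D) follows from the spectral gap of the interchange process
\cite{CLR}. The flux is $\Phi(u,v)=(-2uv,\,2v(1-v))$, so at
$\rho_0=(0,\frac12)$ the eigenvalues are $-1$ and $0$. For $v^*\equiv c$
we get $w=(u^*(x+t/\eps+2ct),\,c)$. Write $\nu^c_t$ for the corresponding
measure, and $\mu^c_t$ for the law of the system started from $\nu^c_0$.

If $u^*\ge0$ vanishes on an interval but not identically, then
$H(\mu^c_t|\nu^c_t)=\infty$ for $t>0$ and large $n$. Indeed, $\mu_t^c$
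allows the spin $1$ at every site and $\nu_t^c$ does not.

Requiring $u^*>0$ does not help. Take such a $u^*$, nonconstant, and
suppose the statement true for every $c$. Then
$H(\mu^{c}_T|\nu^{c}_T)=o(n\eps^2)$ also for $c=c_n\to0$ slowly enough,
and we may take $c_n^2\gg\eps$. As
$H(\nu_0^c|\nu^0_0)=O(c^2n\eps^2)$, the statement also gives
$H(\mu^c_T|\nu^0_T)=o(n\eps^2)$. Relative entropy with respect to a
product measure dominates the sum of the squared Hellinger distances of
the one-site marginals. By the triangle inequality this sum is
$o(n\eps^2)$ for the pair $\nu_T^c,\nu_T^0$. But the spin $1$ alone
contributes an amount of order $n\eps c_n^2$, a contradiction.

\section{Proof}\label{s:proof}

Replace $\pi$ by $\pi_{\rho_0}$, and make an affine change of $\xi$ so
that it has mean zero and identity covariance under $\pi$. By Lemma
\ref{l:ons}, $\Phi'(0)$ is then symmetric, so a rotation makes it
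diagonal. The definition \eqref{w} is covariant under these changes, and
$\nu_t$ stays the same. We also subtract a constant from $J$. Thus we may
assume
\[
\rho_0=0,\quad \Cov_0(\xi,\xi)=I,\quad \Phi(0)=0,\quad
\Phi'(0)=\Lambda=\operatorname{diag}(\lambda_1,\lambda_2),\quad
\mathbf r=(1,0),\quad\mathbf s=(0,1).
\]
Throughout, $n$ is large, and constants are independent of $n$ and
$t\in[0,T]$. For a probability measure $\mu$ on $\Omega^{\T^n}$ let
\[
\EE_j(\mu)=\E_{\pi^n}\Gamma_j\big(\sqrt{d\mu/d\pi^n}\big),\qquad
\EE(\mu)=\sum_j\EE_j(\mu).
\]

We use four standard inequalities. The first two are in \cite[Appendix
1]{KL}. The third is Pinsker's inequality together with the
superadditivity of entropy relative to a product measure. The fourth is
the bounded differences inequality \cite{M}.
\begin{itemize}
\item[(I1)] $\E_\mu X\le H(\mu|\nu)+\log\E_\nu e^X$.
\item[(I2)] $H(\mu_t|\pi^n)+2n^{1+\beta}\int_0^t\EE(\mu_s)\,ds
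\le H(\mu_0|\pi^n)$.
\item[(I3)] If $\nu$ is a product measure, then
$\sum_j|\E_\mu\xi_j-\E_\nu\xi_j|^2\le CH(\mu|\nu)$.
\item[(I4)] If $\nu$ is a product measure and changing $\om_i$ changes $X$
by at most $d_i$, then
$\nu(|X-\E_\nu X|>u)\le2\exp(-2u^2/\sum_id_i^2)$.
\end{itemize}

\subsection{Reducing to a linear functional}

Write $\av{\cdot}$ for the average over $j\in\T^n$, with functions of $x$
evaluated at $j/n$. Put
\[
h(t)=\frac{H(\mu_t|\nu_t)}{n\eps^2},\qquad
\bar h(t)=\frac{H(\mu_t|\pi^n)}{n\eps^2},\qquad
y_j(t)=\frac{\E_{\mu_t}\xi_j}{\eps},\qquad
\Delta_n=n^{-\beta}+n^{\beta-1/3}.
\]
By Gr\"onwall's inequality, the Theorem follows from
\begin{equation}\label{goal}
h(t)\le h(0)+C\int_0^th(s)\,ds+C\Delta_n .
\end{equation}

We have $\theta(\rho)=\rho+O(|\rho|^2)$ and
$G(\theta(\rho))=\frac12|\rho|^2+O(|\rho|^3)$. Integrating
$\log(d\nu_t/d\pi^n)$ against $\mu_t$ therefore gives
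\begin{equation}\label{hh}
h=\bar h-\av{w\cdot y}+\tfrac12\av{|w|^2}
+O\big(\eps(1+\av{|y|})\big).
\end{equation}
By (I3), $\av{|y-w|^2}\le Ch$ and $\av{|y|^2}\le C\bar h$. The first of
these and \eqref{hh} show that $\bar h(0)\le C$. Now (I2) and the second
yield
\begin{equation}\label{apriori}
\bar h(t)\le\bar h(0),\qquad \av{|y(t)|}\le C,\qquad
\int_0^T\EE(\mu_s)\,ds\le C\eps^3 .
\end{equation}
Moreover $\av{|w|^2}=\int_\T(\sigma^2+\delta^2)\,dx+O(1/n)$, and the
integral is constant in time. So \eqref{hh} implies
\begin{equation}\label{red}
h(t)\le h(0)+\av{w\cdot y}(0)-\av{w\cdot y}(t)+C\eps .
\end{equation}
To control the change of $\av{w\cdot y}$ we need the mean flux.

\subsection{Linearizing the flux}\label{ss:flux}

The estimate of this subsection holds for an arbitrary measure $\mu$ and
does not involve time. Fix a closed ball $K$ around $0$ in the interior of
$\DD$.

\begin{lemma}\label{l:flux}
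Let $\rho_j\in K$ with $|\rho_{j+1}-\rho_j|\le1/n$ for $j\in\T^n$, and let
$\nu=\prod_j\pi_{\rho_j}$. For every probability measure $\mu$ and every
integer $1\le l\le n^{2/3}$,
\[
\sum_j\Big|\E_\mu\big[J_j-\Phi(\rho_j)-\Phi'(\rho_j)(\xi_j-\rho_j)\big]\Big|
\le C\Big(H(\mu|\nu)+\frac nl+l^2\EE(\mu)\Big).
\]
\end{lemma}

The proof uses two facts about blocks of fixed length.

\begin{lemma}[Splitting]\label{l:split}
There is an integer $k\ge2$ with the following property. Let $\rho\in K$,
$S=\xi_1+\dots+\xi_k$, and let $F:\Omega^k\to\R$ satisfy $\E_\rho F=0$ and
$\E_\rho[FS]=0$. Then $F=V+R$, where
$\|V\|_\infty+\|R\|_\infty\le C\|F\|_\infty$ and
\[
\E_\rho[V\,|\,S]=0,\qquad \E_\rho[R\,|\,\om_i]=0\quad(1\le i\le k).
\]
\end{lemma}

\begin{proof}
The vectors $z\in\R^\Omega$ orthogonal to $1,\zeta,\eta$ form a space with
a basis of integer vectors. This is because the original $\zeta,\eta$ are
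integer valued, and our normalization did not change the span of
$1,\zeta,\eta$. Choose $k\ge2$ with $k\ge\sum_a|z(a)|$ for each $z$ in
this basis.

In the Euclidean space $\R^{\Omega^k}$, let $\mathcal A$ consist of the
functions $\sum_ig_i(\om_i)$, and $\mathcal B$ of the functions of $S$. An
element of $\mathcal A\cap\mathcal B$ is symmetric, so it has the form
$\sum_ig(\om_i)$. For each basis vector $z$ there are two words in
$\Omega^k$ whose letter counts differ by $z$. They have the same $S$,
whence $\sum_az(a)g(a)=0$. Thus $g$ lies in the span of $1,\zeta,\eta$,
and $\mathcal A\cap\mathcal B$ consists of the affine functions of $S$.

The hypothesis now says that the vector $F\pi^k_\rho$ belongs to
$(\mathcal A\cap\mathcal B)^\perp=\mathcal A^\perp+\mathcal B^\perp$. Split
it as $R\pi_\rho^k+V\pi^k_\rho$, with $R\pi^k_\rho\in\mathcal A^\perp$ and
$V\pi^k_\rho\in\mathcal B^\perp$, by a fixed linear map. The bound holds
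because $\pi_\rho$ is bounded below for $\rho\in K$.
\end{proof}

\begin{lemma}\label{l:block}
Let $I$ be an interval of $m$ sites, $2\le m\le k$. Let $V$ be a function
of the spins in $I$ with zero mean under every microcanonical measure, and
$Y$ a function of the spins outside $I$. Then
\[
|\E_\mu[VY]|\le C\|V\|_\infty
\Big(\sum_{\{j,j+1\}\subset I}\EE_j(\mu)\Big)^{1/2}(\E_\mu Y^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Work in $L^2(\pi^n)$. Let $g=\sqrt{d\mu/d\pi^n}$, and let $\bar g$ be its
conditional expectation given $\sum_{j\in I}\xi_j$ and the spins outside
$I$. Then $\E_{\pi^n}[VY\bar g^2]=0$ and $\|Y\bar g\|_2\le\|Yg\|_2$. Hence
\[
|\E_\mu[VY]|=\big|\E_{\pi^n}[V(g-\bar g)\,Y(g+\bar g)]\big|
\le2\|V\|_\infty\|g-\bar g\|_2\|Yg\|_2 .
\]
Here $\|Yg\|_2^2=\E_\mu Y^2$, and (D$_0$) gives
$\|g-\bar g\|_2^2\le W_m\sum_{\{j,j+1\}\subset I}\EE_j(\mu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:flux}]
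\emph{Reduction to products.} Let $F_\rho$ be a coordinate of
$J(\om_1,\om_2)-\Phi(\rho)-\Phi'(\rho)(\xi_1-\rho)$, viewed as a function
on $\Omega^k$. Since $\E_{\rho'}F_\rho=O(|\rho'-\rho|^2)$, differentiation
in $\theta(\rho')$ shows that $F_\rho$ satisfies the hypothesis of Lemma
\ref{l:split}. Split $F_{\rho_j}(\om_j,\dots,\om_{j+k-1})$ accordingly. By
Lemma \ref{l:block} with $Y=1$, the $V$-terms contribute at most
$C\sqrt{n\EE(\mu)}\le C(n/l+l\EE(\mu))$.

For the $R$-terms, telescope the conditional expectations
$\E_\rho[R\,|\,\om_i,\dots,\om_k]$, the last of which is zero:
\[
R=\sum_{i=1}^{k-1}\sum_{a\in\Omega}
\big(\one\{\om_i=a\}-\pi_\rho(a)\big)\,
\E_\rho[R\,|\,\om_i=a,\om_{i+1},\dots,\om_k].
\]
Each second factor has $\E_\rho$-mean $\E_\rho[R\,|\,\om_i=a]=0$.
Recentering both factors under $\nu$ costs $O(1/n)$ per site, so $O(1)$ in
total. Fix $i$ and $a$, shift the index $j$, and absorb the signs coming
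from the absolute values into the second factor. It remains to bound
$\sum_j\E_\mu[p_jR_j]$, where
\[
p_j=\one\{\om_j=a\}-\pi_{\rho_j}(a)
\]
and the $R_j$ are uniformly bounded functions of
$\om_{j+1},\dots,\om_{j+k}$ with $\E_\nu R_j=0$.

\smallskip
\emph{Summation by parts} (after \cite{JM}). Let $\kappa_m$ be the
proportion of pairs $0\le i,i'<l$ with $i+i'>m$. Then
\[
p_j-\frac1{l^2}\sum_{0\le i,i'<l}p_{j-i-i'}
=\sum_{0\le m<2l}\kappa_m(p_{j-m}-p_{j-m-1}).
\]
Multiply by $R_j$ and sum over $j$. This gives
\[
\sum_jp_jR_j=\sum_jA_jB_j+l\sum_j(p_j-p_{j-1})Y_j,
\]
where
\[
A_j=\frac1l\sum_{0\le i<l}p_{j-i},\qquad
B_j=\frac1l\sum_{0\le i<l}R_{j+i},\qquad
Y_j=\frac1l\sum_{0\le m<2l}\kappa_mR_{j+m}.
\]
Up to a constant of size $O(1/n)$, the difference $p_j-p_{j-1}$ is an
antisymmetric function of $(\om_{j-1},\om_j)$, and such a function has
zero microcanonical means. Also, $Y_j$ does not depend on these two spins.
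By Lemma \ref{l:block},
\[
l\,\big|\E_\mu[(p_j-p_{j-1})Y_j]\big|
\le C\big(l^2\EE_{j-1}(\mu)+l^2n^{-2}+\E_\mu Y_j^2\big).
\]
Since $l^2/n\le n/l$, we obtain
\[
\sum_j\E_\mu[p_jR_j]\le C\Big(l^2\EE(\mu)+\frac nl
+\sum_j\E_\mu\big[A_j^2+B_j^2+Y_j^2\big]\Big).
\]

\emph{Concentration.} Let $X$ stand for $A$, $B$ or $Y$. Each $X_j$ has
$\nu$-mean zero, depends on the spins within distance $2l+k$ of $j$, and
changes by $O(1/l)$ when one spin is changed. By (I4) there is a constant
$\gamma>0$ with $\E_\nu\exp(\gamma lX_j^2)\le2$. Partition $\T^n$ greedily
into at most $Cl$ classes, so that within a class the $X_j$ depend on
disjoint sets of spins. For each class $\mathcal C$, independence and (I1)
give
\[
\gamma l\sum_{j\in\mathcal C}\E_\mu X_j^2\le H(\mu|\nu)+|\mathcal C|\log2 .
\]
Summing over the classes, $\sum_j\E_\mu X_j^2\le C(H(\mu|\nu)+n/l)$.
\end{proof}

Apply Lemma \ref{l:flux} with $\mu=\mu_t$, $\rho_j=\eps w_j$, where
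$w_j=w(t,j/n)$, and $l=\lfloor n^{1/3+\beta}\rfloor$. By \eqref{apriori},
the last two terms of its bound, divided by $n\eps^2$ and integrated over
$[0,T]$, are at most
\[
C\Big(\frac1{l\eps^2}+\frac{l^2\eps}n\Big)\le Cn^{\beta-1/3}.
\]
Expanding $\Phi$ and $\Phi'$ at $0$ and using $\av{|y|}\le C$, we conclude
that
\begin{gather}
\eps^{-2}\E_{\mu_t}J_j=\eps^{-1}\Lambda y_j+\Phi''(w_j,y_j)
-\tfrac12\Phi''(w_j,w_j)+e_j,\label{flux}\\
\int_0^t\av{|e|}\,ds\le C\int_0^th\,ds+C\Delta_n.\label{err}
\end{gather}

\subsection{Choosing the test function}

Let $\varphi(t,x)$ be a smooth $\R^2$-valued function whose first two
$x$-derivatives are bounded uniformly in $n$. We have
$\dot y_j=n\eps^{-2}\E_{\mu_t}[J_{j-1}-J_j]$. Sum by parts, replace the
discrete gradient of $\varphi$ by $\partial_x\varphi$ at the cost
$O(n^{-1}\eps^{-2})=O(\eps)$, and insert \eqref{flux}. Since $\Lambda$ is
symmetric,
\begin{equation}\label{weak}
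\begin{split}
\frac d{dt}\av{\varphi\cdot y}
={}&\big\langle(\partial_t\varphi+\eps^{-1}\Lambda\partial_x\varphi)\cdot y
+\partial_x\varphi\cdot\Phi''(w,y)\big\rangle\\
&-\tfrac12\av{\partial_x\varphi\cdot\Phi''(w,w)}+O\big(\eps+\av{|e|}\big).
\end{split}
\end{equation}
We choose $\varphi$ close to $w$ so that the terms containing $y$ cancel.

For a smooth function $g(t,x_1,x_2)$ on $[0,T]\times\T^2$ write
$g^\eps(t,x)=g(t,x-\lambda_1t/\eps,x-\lambda_2t/\eps)$. Then
$\partial_xg^\eps=(\partial_1g+\partial_2g)^\eps$ and
\begin{equation}\label{tr}
(\partial_t+\eps^{-1}\lambda_1\partial_x)g^\eps
=(\partial_tg)^\eps+\eps^{-1}(\lambda_1-\lambda_2)(\partial_2g)^\eps,
\end{equation}
and the same holds with the indices $1,2$ exchanged. Below,
$\sigma=\sigma(t,x_1)$ and $\delta=\delta(t,x_2)$, so that
$w=(\sigma,\delta)^\eps$. For $\varphi=w$, the coefficients of the two
coordinates of $y$ in \eqref{weak} are $g_1^\eps$ and $g_2^\eps$, where by
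\eqref{burg}
\begin{align*}
g_1&=\sigma_t+\sigma_x(a_1\sigma+a_2\delta)+\delta_x(b_3\sigma+b_2\delta)
=a_2\sigma_x(\delta-c_\delta)+\delta_x(b_3\sigma+b_2\delta),\\
g_2&=\delta_t+\delta_x(b_2\sigma+b_1\delta)+\sigma_x(a_2\sigma+a_3\delta)
=b_2\delta_x(\sigma-c_\sigma)+\sigma_x(a_2\sigma+a_3\delta).
\end{align*}
The function $g_1$ has zero integral in $x_2$, and $g_2$ has zero integral
in $x_1$. Therefore
\[
\chi=\frac1{\lambda_1-\lambda_2}
\Big(-\int_0^{x_2}g_1(t,x_1,z)\,dz,\ \int_0^{x_1}g_2(t,z,x_2)\,dz\Big)
\]
is smooth on $[0,T]\times\T^2$. Take $\varphi=w+\eps\chi^\eps$. By
\eqref{tr}, the added term changes the two coefficients by
$-g_1^\eps+O(\eps)$ and $-g_2^\eps+O(\eps)$. As $\av{|y|}\le C$, equation
\eqref{weak} becomes
\begin{equation}\label{last}
\frac d{dt}\av{\varphi\cdot y}
=-\frac12\int_\T\partial_xw\cdot\Phi''(w,w)\,dx+O\big(\eps+\av{|e|}\big).
\end{equation}

The integrand here is $\sigma_x$ times a polynomial in $\sigma,\delta$,
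plus $\delta_x$ times another. So it equals
$(\partial_1P_1+\partial_2P_2)^\eps$ for two polynomials $P_1,P_2$ in
$\sigma,\delta$. Put $P=P_2-P_1$. Subtracting $\partial_xP_1^\eps$ and
using \eqref{tr}, we find
\[
\int_\T\partial_xw\cdot\Phi''(w,w)\,dx=\int_\T(\partial_2P)^\eps dx
=\frac\eps{\lambda_1-\lambda_2}
\Big(\frac d{dt}\int_\T P^\eps dx-\int_\T(\partial_tP)^\eps dx\Big).
\]
The integral of this over $[0,t]$ is $O(\eps)$. Finally,
$\av{\varphi\cdot y}=\av{w\cdot y}+O(\eps)$. Integrating \eqref{last} and
applying \eqref{err} gives
\[
\big|\av{w\cdot y}(t)-\av{w\cdot y}(0)\big|\le C\int_0^th\,ds+C\Delta_n .
\]
With \eqref{red} this is \eqref{goal}, and the Theorem is proved. \qed

\begin{proof}[Proof of the Corollary]
Fix $u>0$, and let $U$ be the set of configurations for which the
difference in the Corollary exceeds $u$ in norm. The $\nu_t$-mean of that
difference is the error of a Riemann sum and tends to zero. So (I4) gives
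$\nu_t(U)\le4e^{-cn\eps^2}$ for some $c>0$ and large $n$. By (I1) with
$X=cn\eps^2\one_U$,
\[
\mu_t(U)\le\frac{H(\mu_t|\nu_t)+\log5}{cn\eps^2}\to0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BR} T.~Brox, H.~Rost: Equilibrium fluctuations of stochastic
particle systems: the role of conserved quantities. \emph{Ann. Probab.}
\textbf{12} (1984), 742--759.

\bibitem{CLR} P.~Caputo, T.~M.~Liggett, T.~Richthammer: Proof of Aldous'
spectral gap conjecture. \emph{J. Amer. Math. Soc.} \textbf{23} (2010),
831--851.

\bibitem{DM} R.~J.~DiPerna, A.~Majda: The validity of nonlinear geometric
optics for weak solutions of conservation laws. \emph{Comm. Math. Phys.}
\textbf{98} (1985), 313--347.

\bibitem{EMY} R.~Esposito, R.~Marra, H.~T.~Yau: Diffusive limit of
asymmetric simple exclusion. \emph{Rev. Math. Phys.} \textbf{6} (1994),
1233--1267.

\bibitem{E} L.~C.~Evans: The perturbed test function method for viscosity
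solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A}
\textbf{111} (1989), 359--375.

\bibitem{GJ} P.~Gon\c{c}alves, M.~Jara: Nonlinear fluctuations of weakly
asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.}
\textbf{212} (2014), 597--644.

\bibitem{GJS} P.~Gon\c{c}alves, M.~Jara, M.~Simon: Second order
Boltzmann--Gibbs principle for polynomial functions and applications.
\emph{J. Stat. Phys.} \textbf{166} (2017), 90--113.

\bibitem{JLT} M.~Jara, C.~Landim, K.~Tsunoda: Derivation of viscous
Burgers equations from weakly asymmetric exclusion processes.
arXiv:1902.08016.

\bibitem{JM} M.~Jara, O.~Menezes: Non-equilibrium fluctuations of
interacting particle systems. arXiv:1810.09526.

\bibitem{KL} C.~Kipnis, C.~Landim: \emph{Scaling Limits of Interacting
Particle Systems}. Springer, 1999.

\bibitem{LS} C.~Landim, S.~Sethuraman: Non-equilibrium fluctuations of
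gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.

\bibitem{M} C.~McDiarmid: On the method of bounded differences. In
\emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 148--188.

\bibitem{S} T.~Sepp\"al\"ainen: Perturbation of the equilibrium for a
totally asymmetric stick process in one dimension. \emph{Ann. Probab.}
\textbf{29} (2001), 176--204.

\bibitem{TV1} B.~T\'oth, B.~Valk\'o: Between equilibrium fluctuations and
Eulerian scaling: perturbation of equilibrium for a class of deposition
models. \emph{J. Stat. Phys.} \textbf{109} (2002), 177--205.

\bibitem{TV2} B.~T\'oth, B.~Valk\'o: Onsager relations and Eulerian
hydrodynamic limit for systems with several conservation laws.
\emph{J. Stat. Phys.} \textbf{112} (2003), 497--521.

\bibitem{V} B.~Valk\'o: Hydrodynamic limit for perturbation of a
hyperbolic equilibrium point in two-component systems. \emph{Ann. Inst.
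H. Poincar\'e Probab. Statist.} \textbf{42} (2006), 61--80.
arXiv:math/0402017.

\bibitem{XZ} L.~Xu, L.~Zhao: Equilibrium perturbations for stochastic
interacting systems. \emph{Electron. J. Probab.} \textbf{28} (2023),
no.~6, 1--30.

\bibitem{Y} H.~T.~Yau: Relative entropy and hydrodynamics of
Ginzburg--Landau models. \emph{Lett. Math. Phys.} \textbf{22} (1991),
63--80.

\end{thebibliography}

\end{document}
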